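# Painlevé Symmetry Reductions of Capillarity Systems: a Classification of the Free Energy Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogers and Clarkson found a class of free energies for which accelerating plane waves in a Korteweg fluid are governed by the Painlevé XXXIV equation. This paper determines all analytic isotropic free energies, depending on the density and its gradient, for which accelerating plane waves or steady cylindrical or spherical flows reduce to a Painlevé equation under a point transformation. Painlevé I–V and XXXIV all occur. Painlevé VI never does, and no spherical flow admits such a reduction. The Rogers–Clarkson law is the only one whose plane Bernoulli integral reduces for two mass fluxes of different magnitude. When reciprocal changes of variable are allowed, exactly four families of laws have this property. Exactly two families reduce for every cylindrical flux and circulation. For one of these laws, a Bäcklund transformation yields rational flows whose density is bounded and positive everywhere.

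*Mathematics Subject Classification:* 34M55; 37K10; 76B45; 76D45

## 1 Introduction

Rogers and Clarkson [1] considered a Korteweg fluid with free energy $\frac12\kappa(\rho)|\nabla\rho|^2+R(\rho)$ per unit volume. They showed that if
$$\kappa=\mathcal C/\rho,\qquad R\simeq\lambda\rho^2+\mu/\rho,\qquad \lambda\neq0,\tag{1.1}$$
then uniformly accelerating plane waves obey an Ermakov–Painlevé II equation. The symbol $\simeq$ denotes equality up to an affine function of $\rho$, which does not affect the motion. After scaling, the density satisfies the Painlevé XXXIV equation ($\mathrm P_{\rm XXXIV}$)
$$\frac{d^2y}{dt^2}=\frac1{2y}\Big(\frac{dy}{dt}\Big)^2+2y^2-ty-\frac{(\alpha+\frac12)^2}{2y}.\tag{1.2}$$
They constructed rational and Airy-type waves, valid where the density is positive, and enlarged (1.1) by a reciprocal transformation of Rogers and Schief [2].

Ermakov–Painlevé II reductions have since been found in cold plasma physics [3] and for extensions of several soliton equations [4, 5]. In cylindrical geometry, Painlevé reductions were obtained earlier for the cubic and quintic nonlinear Schrödinger (NLS) equations by Gagnon and Winternitz [6], and for two complex sine-Gordon models by Barashenkov and Pelinovsky [7]. All these works begin with a nonlinearity of prescribed form. Invariant tests for equivalence to particular Painlevé equations are also known [8, 9, 10], but no classification of capillarity laws appears to be available.

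In what follows the free energy is an arbitrary function of $\rho$ and $|\nabla\rho|$, and necessary and sufficient conditions for a Painlevé reduction are derived. Section 2 solves the underlying equivalence problem. Section 3 classifies the laws for plane, cylindrical and spherical flows, and proves a converse to the result of [1]. Section 4 constructs rational flows with positive density. Section 5 treats reciprocal changes of variable, which lead to further laws.

## 2 Painlevé reductions of a class of Newtonian equations

The equations to be classified are
$$w''=f(z,w)=F(w)+\omega(z)G(w),\qquad \omega=z,\quad e^{2z}\quad\text{or}\quad z^{-q}\ \ (q>2),\tag{2.1}$$
with $F$ and $G$ analytic.

A second-order equation will be called *Painlevé equivalent* if a local biholomorphic change of its two variables takes it to one of $\mathrm P_{\rm I},\dots,\mathrm P_{\rm VI},\mathrm P_{\rm XXXIV}$. The cases integrable by quadratures are excluded. In standard notation these are $\mathrm P_{\rm III}$ with $\alpha=\gamma=0$ or $\beta=\delta=0$, $\mathrm P_{\rm V}$ with $\gamma=\delta=0$, and $\mathrm P_{\rm VI}$ with $(\alpha,\beta,\gamma,\delta)=(0,0,0,\frac12)$.

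Each of the seven equations for $y(t)$ has a Newtonian form $Y_{ZZ}=\mathfrak f(Z,Y)$. For $\mathrm P_{\rm III}$–$\mathrm P_{\rm VI}$ see [8, 11].

| Equation | $(t,y)$ | $\mathfrak f(Z,Y)$ |
|---|---|---|
| $\mathrm P_{\rm I}$ | $(Z,Y)$ | $6Y^2+Z$ |
| $\mathrm P_{\rm II}$ | $(Z,Y)$ | $2Y^3+ZY+\alpha$ |
| $\mathrm P_{\rm XXXIV}$ | $(Z,Y^2)$ | $Y^3-\frac12ZY-\frac14(\alpha+\frac12)^2Y^{-3}$ |
| $\mathrm P_{\rm IV}$ | $(Z,Y^2)$ | $\frac34Y^5+2ZY^3+(Z^2-\alpha)Y+\frac12\beta Y^{-3}$ |
| $\mathrm P_{\rm III}$ | $(e^Z,e^Y)$ | $e^Z(\alpha e^Y+\beta e^{-Y})+e^{2Z}(\gamma e^{2Y}+\delta e^{-2Y})$ |
| $\mathrm P_{\rm V}$ | $(e^Z,\coth^2Y)$ | $\frac14(\alpha\coth^2Y-\beta\tanh^2Y)_Y-\frac\gamma4e^Z\sinh2Y-\frac\delta8e^{2Z}\sinh4Y$ |

For $\mathrm P_{\rm VI}$, the Painlevé–Manin form is $\mathfrak f=(2\pi i)^{-2}\sum_{n=0}^3\alpha_n\wp'(Y+\varpi_n)$. Here $\wp$ has periods $1$ and $Z$, the $\varpi_n$ are $0$ and the half-periods, and $(\alpha_n)=(\alpha,-\beta,\gamma,\frac12-\delta)$. In every case $\mathfrak f$ is meromorphic in $Y\in\mathbb C$ and $\mathfrak f_{YY}\not\equiv0$.

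Two classical facts will be used [12, 13]. First, point transformations preserve the class of equations in which $y''$ is a polynomial of degree at most three in $y'$. Second, they preserve the Liouville one-form $\Lambda$ of such an equation up to a nonzero factor. For $y''=P(x,y)+Q(x,y)y'^2$, this form is
$$\Lambda=\big(P_{yy}-(PQ)_y+\tfrac13Q_{xx}\big)\,dx-\tfrac23\big(Q_{xy}+QQ_x\big)\,dy.\tag{2.2}$$
The following consequence is known (cf. [8]).

**Lemma 2.1.** *A point transformation from $w''=f(z,w)$ to one of the above Newtonian forms is given by $Y=m(z)(w+h(z))$, $dZ=cm^2\,dz$, with $c\ne0$ constant. Moreover,*
$$f=c^2m^3\,\mathfrak f\big(Z,m(w+h)\big)+\nu\,(w+h)-h'',\qquad \nu=m\,(1/m)''.\tag{2.3}$$

*Proof.* The two Liouville forms are $f_{ww}\,dz$ and $\mathfrak f_{YY}\,dZ$, so $Z=Z(z)$. The absence of terms in $w'^2$ and $w'$ gives $Y_{ww}=0$ and $2Y_{wz}/Y_w=Z''/Z'$. Differentiating $w=Y/m-h$ twice gives (2.3). ∎

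**Theorem 2.2.** *Equation (2.1) is Painlevé equivalent if and only if, after an affine change of $w$ with complex constant coefficients, $f$ appears in the following table, where $c_1c_2\neq0$ and $j\in\{1,2\}$. The weight $\omega=z^{-q}$ and the equation $\mathrm P_{\rm VI}$ never occur.*

| | $f(z,w)$ | Equation |
|---|---|---|
| (a1) | $c_1w^2+c_2z+c_3$ | $\mathrm P_{\rm I}$ |
| (a2) | $c_1w^3+(c_2z+c_3)w+c_4$ | $\mathrm P_{\rm II}$ |
| (a3) | $c_1w^3+(c_2z+c_3)w+c_4w^{-3}$ | $\mathrm P_{\rm XXXIV}$ |
| (b1) | $bw+e^{2z}(c_1w^2+c_2)$, with $b=\frac4{25}$ or $\frac{196}{25}$ | $\mathrm P_{\rm I}$ |
| (b2) | $\frac19w+c_3w^{-3}+e^{2z}(c_1w^3+c_2w)$ | $\mathrm P_{\rm XXXIV}$ |
| (b3) | $\frac1{16}w+c_3w^{-3}+c_1e^{2z}(\frac34w^5+2w^3+w)$ | $\mathrm P_{\rm IV}$ |
| (b4) | $c_3e^w+c_4e^{2w}+c_1e^{2z-jw}$, with $(c_3,c_4)\ne(0,0)$ | $\mathrm P_{\rm III}$ |
| (b5) | $(c_3\coth^2w+c_4\tanh^2w)_w+c_1e^{2z}\sinh2jw$ | $\mathrm P_{\rm V}$ |
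| (b6) | $e^{2z}(c_1e^w+c_2e^{-jw})$ | $\mathrm P_{\rm III}$ |

*Proof.* Assume (2.3), and put $S=\operatorname{span}\{1,\omega\}$. The functions $F$ and $G$ are linear combinations of $f(z_1,\cdot)$ and $f(z_2,\cdot)$ for suitable $z_1,z_2$. They therefore extend meromorphically to $\mathbb C$, and (2.3) holds for all $w$. The poles of $f(z,\cdot)$ move continuously with $z$ within a fixed discrete set, so they are independent of $z$.

### Case (i): $\mathrm P_{\rm VI}$ and $\mathrm P_{\rm V}$

For $\mathrm P_{\rm VI}$, both $1/m$ and $Z/m$ are differences of poles. Hence $Z$ is constant, which is impossible.

For $\mathrm P_{\rm V}$ with $(\alpha,\beta)\ne(0,0)$, the poles force $m$ and $h$ to be constant. One may then take $Y=w$, with $Z$ affine in $z$. The identity $f_z=\omega'G$ shows that $\gamma e^Z$ and $\delta e^{2Z}$ are both constant multiples of $\omega'$. Thus $\omega=e^{2z}$ and $\gamma\delta=0$, which gives (b5).

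If $\alpha=\beta=0$, the equation for $2Y$ is an instance of the $\mathrm P_{\rm III}$ form.

### Case (ii): $\mathrm P_{\rm III}$

Here $F''$ and $G''$ are finite sums of exponentials, and their exponents include $m(z)$ or $2m(z)$ for every $z$. So $m$ is constant, and one may take $m=1$. With $u=e^{Z+h}$ and $v=e^{Z-h}$,
$$f=c^2\big(\alpha ue^w+\gamma u^2e^{2w}+\beta ve^{-w}+\delta v^2e^{-2w}\big)-h''.$$
Hence $u^l,v^j\in S$ for some $l,j\in\{1,2\}$.

The product $(u^l)^j(v^j)^l=e^{2ljZ}$ is a nonconstant exponential in $z$, which forces $\omega=e^{2z}$. It has no zeros in $\mathbb C$, so each of $u^l,v^j$ is a constant or a multiple of $e^{2z}$, and they are not both constant. In particular $h''=0$. If $u$ is nonconstant, only one of $u,u^2$ lies in $S$, and likewise for $v$. This gives (b4) if one of $u,v$ is constant, and (b6) otherwise.

### Case (iii): $\mathrm P_{\rm I}$, $\mathrm P_{\rm II}$, $\mathrm P_{\rm XXXIV}$ and $\mathrm P_{\rm IV}$

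Put $N=5$ for $\mathrm P_{\rm I}$, $N=6$ for $\mathrm P_{\rm II}$ and $\mathrm P_{\rm XXXIV}$, and $N=8$ for $\mathrm P_{\rm IV}$. With $a=m^N$ and $W=w+h$, relation (2.3) reads
$$f+h''=\begin{cases}k_1aW^2+\nu W+k_2m^3Z,&N=5,\\ k_1aW^3+(k_2m^4Z+\nu)W+k_3m^3+k_4W^{-3},&N=6,\\ k_1aW^5+k_2m^6ZW^3+\big(c^2m^4(Z^2-\alpha)+\nu\big)W+k_4W^{-3},&N=8,\end{cases}$$
where the $k_i$ are constants with $k_1k_2\ne0$, and $k_3k_4=0$ when $N=6$. Every coefficient of the polynomial part of $f$ in $w$ lies in $S$. In particular $a\in S$.

For $N=8$, the function $h$ is constant. Indeed, with $s=k_2Z/(k_1m^2)$, the coefficients of $w^4,w^3,w^2$ show that $ah$, $a(10h^2+s)$ and $a(10h^3+3sh)$ lie in $S$. If $h$ were nonconstant, $a$ and $ah$ would span $S$, so both brackets would be affine in $h$. Eliminating $s$ would give a cubic equation for $h$ with constant coefficients, a contradiction. Translate $w$ so that $h=0$.

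The following conditions are therefore necessary:
$$\begin{aligned}N=5:&\quad b:=2k_1ah+\nu\in S,&&k_2m^3Z-h''+\frac{b^2-\nu^2}{4k_1a}\in S;\\ N=6:&\quad ah\in S,&&k_2m^4Z+\nu+3k_1ah^2\in S;\\ N=8:&\quad m^6Z\in S,&&c^2m^4(Z^2-\alpha)+\nu\in S.\end{aligned}\tag{2.4}$$

Suppose that $a$ can be continued analytically to a zero $z_0$, on the Riemann surface of $\ln z$ when $\omega=z^{-q}$. The zero is simple. As $\epsilon=z-z_0\to0$, the functions $m$ and $Z$ stay bounded, while $\nu\sim(N+1)N^{-2}\epsilon^{-2}$. For $N=6$ and $N=8$ this double pole cannot be cancelled in (2.4), since $ah^2=O(\epsilon^{-1})$. For $N=5$, write $k_1a\sim a_1\epsilon$. Then $h\sim-3/(25a_1\epsilon^3)$, and
$$-h''+\frac{b^2-\nu^2}{4k_1a}\sim\Big(\frac{36}{25}-\frac9{625}\Big)\frac1{a_1\epsilon^5},$$
which again contradicts (2.4).

Thus $a$ has no zeros, and is a constant or a multiple of $z^{-q}$ or $e^{2z}$. In the last two cases, a translation of $w$ makes $b$ (for $N=5$) or $ah$ (for $N=6$) constant.

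*Suppose $a$ is constant.* Then $\nu=0$, $h\in S$, and $Z$ is affine and nonconstant. The value $N=8$ is impossible because $Z^2\notin S$. Since $\omega^2$ is not in the span of $1,z,\omega,\omega''$, conditions (2.4) force $h$ to be constant and then $z\in S$. So $\omega=z$, and (a1)–(a3) result.

*Suppose $a$ is a multiple of $z^{-q}$.* If $q=N/2$, then $m^{N-2}Z$ contains a logarithm, which nothing in (2.4) can cancel. Otherwise it is a nonzero multiple of $z^{1-q}$ plus a multiple of a different power. The other terms in the relevant condition, including those of $S$, have exponents in
$$\{0,-q,q,q-2,q-4\},\qquad\{0,-q,q,-2\},\qquad\{0,-q\}$$
for $N=5,6,8$ respectively. For $q>2$ and $q\ne N/2$, none of these equals $1-q$. So this case does not occur.

*Suppose $a$ is a multiple of $e^{2z}$.* Then $\nu=4/N^2$ and $Z=\frac14cNm^2+Z_0$. The term $Z_0m^{N-2}$ cannot be cancelled, so $Z_0=0$.

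- For $N=5$, one has $h''=4h$. The terms in $e^{-2z}$ give $(b-\nu)(b+\nu-8)=0$, and hence (b1).
- For $N=6$, the term in $e^{-2z}$ gives $h=0$. Then $k_3m^3\in S$ gives $k_3=0$, and hence (b2).
- For $N=8$, the term in $e^z$ gives $\alpha=0$. Rescaling $w$ by $(2c)^{1/2}$ gives (b3).

This proves necessity. Conversely, substitution in (2.3) of the functions $m,h,Z$ just found produces each entry. For (b4) take $Z=-h=z/j$, for (b5) take $Z=2z/j$, and for (b6) take $Z+h=2z$, $Z-h=2z/j$. The constants $c$, $Z_0$, the scale of $m$ and the Painlevé parameters then realise all the stated $c_i$. ∎

## 3 The capillarity laws

Antanovskii's isothermal capillarity system [14], without external force, is
$$\rho_t+\operatorname{div}(\rho\mathbf v)=0,\qquad \mathbf v_t+\mathbf v\cdot\nabla\mathbf v+\nabla\frac{\delta L}{\delta\rho}=0,\tag{3.1}$$
where $L(\rho,|\nabla\rho|)$ is the free energy per unit volume. It is assumed that $L(\rho,p)$ is real analytic and even in $p$ on a rectangle $I\times(-p_0,p_0)$, with $I\subset(0,\infty)$, and that $\kappa(\rho)=L_{pp}(\rho,0)>0$. Identities obtained locally therefore persist. The law is of *Korteweg type* if $L=\frac12\kappa(\rho)p^2+R(\rho)$.

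Two kinds of symmetry reduction are available for every law. The accelerating plane waves considered in [1] are, up to a Galilean transformation,
$$\rho=\rho(\xi),\qquad v=gt+J/\rho,\qquad \xi=x-\tfrac12gt^2,\qquad g\ne0,$$
where $J$ is the mass flux. With $p=\rho'$, their Bernoulli integral is
$$(L_p)'-L_\rho=\frac{J^2}{2\rho^2}+g\xi-\mathcal B,\tag{3.2}$$
where $\mathcal B$ is constant. The steady radial flows in $\mathbb R^{k+1}$, $k\geq1$, are
$$\rho=\rho(r),\qquad \mathbf v=\frac{J}{r^k\rho}\,\mathbf e_r+\frac\Gamma r\,\mathbf e_\theta,\qquad (J,\Gamma)\ne(0,0),$$
where the circulation $2\pi\Gamma$ vanishes unless $k=1$. Their Bernoulli integral is
$$(L_p)'+\frac krL_p-L_\rho=\frac{J^2}{2r^{2k}\rho^2}+\frac{\Gamma^2}{2r^2}-\mathcal B.\tag{3.3}$$

**Lemma 3.1.** *If (3.2) or (3.3) is Painlevé equivalent, the law is of Korteweg type.*

*Proof.* The expression for $\rho''$ must be a polynomial of degree at most three in $p$. Separate the linearly independent functions $1,\xi$ in (3.2), or $1,r^{-1},r^{-2k}$ in (3.3). It follows that $1/L_{pp}$ is such a polynomial. Being even, it has the form
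$$1/L_{pp}=a(\rho)+b(\rho)p^2,\qquad a>0.$$
It remains to show that $b\equiv0$.

In the radial case, $L_p/L_{pp}$ is also polynomial in $p$. So $L_p=\int dp/(a+bp^2)$ is rational, which forces $b\equiv0$.

In the plane case, suppose $b\ne0$ on an interval. Then
$$L-pL_p=-\frac{\ln(a+bp^2)}{2b}+H(\rho).$$
The $\rho$-derivative of this expression must be rational in $p$, so $b$ is constant. Equation (3.2) becomes
$$\rho''=(a+b\rho'^2)\,T-\frac{a_\rho}{2b},\qquad T=g\xi+\vartheta(\rho),\tag{3.4}$$
for some function $\vartheta$.

For a Newtonian form, the curves $\Lambda=0$ are the lines $Z=\text{const}$. They solve that equation when it is written as $Z_{YY}=-\mathfrak fZ_Y^3$. Hence the curves $\Lambda=0$ must solve (3.4). By (2.2), their slope is
$$\sigma=\frac{3}{2b^2g}\Big[-ba_\rho T+\tfrac32a_{\rho\rho}-2ab\vartheta_\rho+\frac1T\Big(a\vartheta_{\rho\rho}+\tfrac52a_\rho\vartheta_\rho-\frac{a_{\rho\rho\rho}}{2b}\Big)\Big].$$
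With $\rho$ and $T$ as coordinates, the requirement is
$$\sigma\sigma_\rho+(g+\vartheta_\rho\sigma)\sigma_T=(a+b\sigma^2)T-\frac{a_\rho}{2b}.$$
The coefficient of $T^3$ gives $a_\rho=0$. The coefficient of $T$ then gives $a+b\sigma_0^2=0$, where $\sigma_0=-3a\vartheta_\rho/(bg)$. Thus $\sigma_0$ is a nonzero constant and $\vartheta_\rho=g/(3\sigma_0)$.

In the variables $z=\xi-\rho/\sigma_0$ and $y=3T/g$, equation (3.4) now reads
$$y_{zz}=\varepsilon y\,(y_z^2-1),\qquad\varepsilon=-\tfrac16bg\sigma_0.$$
The substitution $w=\int e^{-\varepsilon y^2/2}\,dy$ takes this to (2.1) with $G=0$. No such equation appears in Theorem 2.2, a contradiction. ∎

For a Korteweg law, introduce $w(\rho)$ by $\kappa=K(dw/d\rho)^2$, where $K$ is any nonzero constant. Changing $K$ and the constant of integration accounts for all affine changes of $w$. Equations (3.2) and (3.3) become
$$Kw_{zz}=U_w+\omega(z)V_w,\tag{3.5}$$
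with the following data, in which $q=2k/(k-1)>2$.

| Flow | $z$ | $\omega$ | $U$ | $V$ |
|---|---|---|---|---|
| plane | $\xi$ | $z$ | $R-\mathcal B\rho-J^2/(2\rho)$ | $g\rho$ |
| $k=1$ | $\ln r$ | $e^{2z}$ | $\frac12(\Gamma^2\rho-J^2/\rho)$ | $R-\mathcal B\rho$ |
| $k\ge2$ | $r^{1-k}/(k-1)$ | $z^{-q}$ | $-J^2/(2\rho)$ | $(k-1)^{-q}(R-\mathcal B\rho)$ |

### 3.1 Plane waves

**Theorem 3.2.** *Equation (3.2) is Painlevé equivalent if and only if the law is of Korteweg type and, for some constants with $\lambda\ne0$, one of the following holds:*
$$\begin{aligned}\mathrm P_{\rm I}:&\quad\kappa=\mathcal C,&&R\simeq\frac{J^2}{2\rho}+\lambda\rho^3+\mu\rho^2;\\ \mathrm P_{\rm II}:&\quad\kappa=\frac{\mathcal C}{\rho-\rho_0},&&R\simeq\frac{J^2}{2\rho}+\lambda\rho^2+\mu|\rho-\rho_0|^{1/2};\\ \mathrm P_{\rm XXXIV}:&\quad\kappa=\frac{\mathcal C}{\rho-\rho_0},&&R\simeq\frac{J^2}{2\rho}+\lambda\rho^2+\frac\mu{\rho-\rho_0}.\end{aligned}$$
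*A law has this property for two different values of $J^2$ if and only if it is the Rogers–Clarkson law (1.1).*

*Proof.* Apply Lemma 3.1 and Theorem 2.2, with $KG=g\rho_w$. In (a1), $\rho$ is affine in $w$. In (a2) and (a3), $\rho-\rho_0$ is proportional to $w^2$. This determines $\kappa$, and $U=K\int F\,dw$ determines $R$. The steps are reversible.

If two values of $J^2$ are admissible, subtract the two expressions for $R$. The resulting pole at $\rho=0$ can be matched only by the term $\mu/(\rho-\rho_0)$ with $\rho_0=0$. This gives (1.1), which is admissible for all $J$. ∎

### 3.2 Cylindrical and spherical flows

**Theorem 3.3.** *For $k\ge2$, equation (3.3) is not Painlevé equivalent for any law. For $k=1$, it is Painlevé equivalent if and only if the law is of Korteweg type and has a parametrisation*
$$\Gamma^2\rho-\frac{J^2}\rho=2K\int F\,dw,\qquad \kappa=K\Big(\frac{dw}{d\rho}\Big)^2,\qquad R=\mathcal B\rho+K\int G\,dw,\tag{3.6}$$
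*where $F+e^{2z}G$ is one of (b1)–(b5). The parameter $w$ and the constants may be complex.*

*Proof.* Combine Lemma 3.1, equation (3.5) and Theorem 2.2. Entry (b6) has $F=0$, and is excluded because $U_\rho=\frac12(\Gamma^2+J^2/\rho^2)>0$. ∎

The first relation in (3.6) is at most quadratic in $\rho$, so these laws are explicit. Real examples of (b1)–(b4), with $\lambda\mu\ne0$, are as follows. In the first three $w$ is proportional to $\rho^{1/2}$, and in the last $w=-\ln\rho$.

| Equation | $\kappa$ | $R-\mathcal B\rho$ | Flow |
|---|---|---|---|
| $\mathrm P_{\rm I}$ | $\mathcal C/\rho$ | $\lambda\rho^{3/2}+\mu\rho^{1/2}$ | $J=0$, $\Gamma^2=\frac{16}{25}\mathcal C$ or $\frac{784}{25}\mathcal C$ |
| $\mathrm P_{\rm XXXIV}$ | $\mathcal C/\rho$ | $\lambda\rho^2+\mu\rho$ | any $J$, $\Gamma^2=\frac49\mathcal C$ |
| $\mathrm P_{\rm IV}$ | $\mathcal C/\rho$ | $\lambda\rho(\rho-\mu)^2$ | any $J$, $\Gamma^2=\frac14\mathcal C$ |
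| $\mathrm P_{\rm III}$ | $\mathcal C/\rho^2$ | $\lambda\rho$ or $\lambda\rho^2$ | any $J\ne0$, $\Gamma=0$ |

Under the Madelung transformation, the second and third rows correspond to the cubic and cubic–quintic NLS equations treated in [6]. Each row restricts the flow constants. The next theorem identifies the laws for which no restriction is needed.

**Theorem 3.4.** *Let $k=1$ and fix $\mathcal B$. Equation (3.3) is Painlevé equivalent for all $(J,\Gamma)$ in a nonempty open set if and only if the law is of Korteweg type with*
$$\kappa=\frac{\mathcal C}{\rho(1+\chi\rho)^2},\qquad R=\mathcal B\rho+\frac{\lambda\rho}{(1+\chi\rho)^j}+\mathrm{const},\qquad\lambda\chi\ne0,\quad j\in\{1,2\}.\tag{3.7}$$
*In that case, for every $(J,\Gamma)$, the function $y=-1/(\chi\rho)$ satisfies $\mathrm P_{\rm V}$ in the variable $r^{2/j}$, with*
$$\alpha=-\frac{j^2\chi^2J^2}{8\mathcal C},\qquad\beta=-\frac{j^2\Gamma^2}{8\mathcal C},$$
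*and with $\delta=0$ if $j=1$, $\gamma=0$ if $j=2$.*

*Proof.* Fix $w$ with $K=1$. Then $G$ is independent of $(J,\Gamma)$, while $F=\frac12\Gamma^2\rho_w-\frac12J^2(1/\rho)_w$ covers an open subset of the real plane spanned by $\rho_w$ and $(1/\rho)_w$. By Theorem 3.3, $G$ is a polynomial, an exponential or a hyperbolic sine.

If $G$ is a polynomial, then $\lim_{w\to\infty}F/w$ is one of four nonzero numbers, since this limit is unaffected by affine changes of $w$. Scaling $(J,\Gamma)$ gives a contradiction.

If $G$ is proportional to $e^{-sw}$, then every $F$ is a polynomial in $e^{sw/2}$ without constant term. So $\rho$ and $1/\rho$ are both nonconstant polynomials in $e^{sw/2}$, which is impossible.

Hence $G$ is proportional to $\sinh(sw+s_0)$. The normalised variable $W$ of (b5) satisfies $2jW\equiv\pm(sw+s_0)$ modulo $i\pi$, which leaves finitely many possibilities for $\tanh^2W$. One of them serves for two linearly independent $F$. Then $\rho$ and $1/\rho$ both lie in the span of $1,\tanh^2W,\coth^2W$. Laurent polynomials with product $1$ are monomials. After a shift of $W$ by $i\pi/2$ if necessary, it follows that $\tanh^2W=-\chi\rho$.

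The relations
$$W_\rho^2=\frac{-\chi}{4\rho(1+\chi\rho)^2},\qquad\sinh^2W=\frac{-\chi\rho}{1+\chi\rho},\qquad\sinh^22W=\frac{-4\chi\rho}{(1+\chi\rho)^2}$$
now give (3.7). Conversely, for (3.7) the variable $W$ corresponds to $K=-4\mathcal C/\chi$, and
$$\frac UK=\frac{\Gamma^2\tanh^2W-\chi^2J^2\coth^2W}{8\mathcal C}.$$
This is (b5) for every $(J,\Gamma)$. Setting $Z=2z/j$ gives the stated parameters. ∎

For $J=0$, $\chi>0$ and $\lambda<0$, these two reductions are, after scaling, the vortex equations of the two complex sine-Gordon models in [7].

## 4 A Bäcklund transformation and flows with positive density

The rational densities in [1] grow linearly with opposite signs at the two ends of the line, so none is positive everywhere. The laws (3.7) admit rational flows without this defect. When $j=1$, $\chi<0$ and $\lambda<0$, scaling and removal of the affine term give, on the branch adjoining $\rho=0$,
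$$\kappa=\frac1{4\rho(1-\rho)^2},\qquad R=-\frac\rho{2(1-\rho)},\qquad\mathcal B=0,\qquad0<\rho<1.\tag{4.1}$$
With $\rho=\tanh^2w$, equation (3.3) becomes
$$w''+\frac{w'}r=\frac{\Gamma^2\sinh w}{r^2\cosh^3w}+\frac{J^2\cosh w}{r^2\sinh^3w}-\sinh w\cosh w.\tag{4.2}$$

The transformation below is the hyperbolic counterpart of the vorticity-raising transformation of [7]. The amplitudes are taken to be complex so that they carry a mass flux. Write $\Gamma_n=n+\frac12$ and $D_n=1+|u_n|^2$.

**Lemma 4.1.** *Suppose that complex functions $u_{n-1},u_n$ of $r>0$ satisfy*
$$u_n'+\frac{\Gamma_n}ru_n=D_nu_{n-1},\qquad u_{n-1}'-\frac{\Gamma_{n-1}}ru_{n-1}=-D_{n-1}u_n,\qquad r\operatorname{Im}(\bar u_nu_{n-1})=J\ne0.\tag{4.3}$$
*Then $\sinh w=|u_n|$ defines a positive solution of (4.2) with $\Gamma=\Gamma_n$. Moreover, (4.3) holds with $n+1$ in place of $n$ if*
$$u_{n+1}+u_{n-1}=\frac{2\Gamma_n}{rD_n}\,u_n.\tag{4.4}$$

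*Proof.* The last relation in (4.3) shows that $u_n\ne0$. Write $u_n=e^{i\varphi}\sinh w$ and $u_{n-1}=e^{i\varphi}(A+iB)$. The first and last relations give
$$A=\frac{w'}{\cosh w}+\frac{\Gamma\sinh w}{r\cosh^2w},\qquad B=\frac J{r\sinh w},\qquad\varphi'=\frac Jr\coth^2w.$$
The real part of the second relation, after division by $e^{i\varphi}$, is
$$\Big[A'-\frac{\Gamma-1}rA+A^2\sinh w\Big]-\big[B\varphi'-B^2\sinh w\big]=-\sinh w.$$
The two brackets equal
$$\frac{w''+w'/r}{\cosh w}-\frac{\Gamma^2\sinh w}{r^2\cosh^4w}\qquad\text{and}\qquad\frac{J^2}{r^2\sinh^3w},$$
which proves (4.2).

Put $\eta=2\Gamma_n/(rD_n)$. Since $\eta$ is real, (4.4) gives $\operatorname{Im}(\bar u_{n+1}u_n)=\operatorname{Im}(\bar u_nu_{n-1})$. It also turns the first relation of (4.3) into $u_n'-\Gamma_nu_n/r=-D_nu_{n+1}$. Hence $u_n'=\frac12D_n(u_{n-1}-u_{n+1})$, and so $\eta'=-\eta/r+D_{n+1}-D_{n-1}$. Differentiation of (4.4) now gives
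$$u_{n+1}'+u_{n-1}'=-\frac{\Gamma_{n+1}}ru_{n+1}+\frac{\Gamma_{n-1}}ru_{n-1}+(D_{n+1}-D_{n-1})u_n.$$
Subtracting the equation for $u_{n-1}'$ gives the required equation for $u_{n+1}'$. ∎

**Theorem 4.2.** *Let $J>0$, and define*
$$f_{-1}=i,\qquad f_0=1,\qquad f_{n+1}=\frac{(2n+1)f_n}{r+J|f_n|^2}-f_{n-1}.$$
*For every $n\ge0$,*
$$\rho_n=\frac{J|f_n|^2}{r+J|f_n|^2},\qquad\mathbf v=\pm\frac J{r\rho_n}\,\mathbf e_r\pm\frac{n+\frac12}r\,\mathbf e_\theta$$
*is a steady solution of (3.1) with law (4.1) on the whole punctured plane. The density is rational in $r$ and satisfies $0<\rho_n<1$ for all $r>0$. Also $\rho_n(0)=1$, and $\rho_n\sim J/r$ as $r\to\infty$.*

*Proof.* Set $u_n=(J/r)^{1/2}e^{i(r+J\ln r)}f_n$. Then $u_0'+u_0/(2r)=iD_0u_0$ and $u_{-1}=iu_0$, so (4.3) holds for $n=0$. The recurrence for $f_n$ is (4.4). By Lemma 4.1, $\rho_n=|u_n|^2/D_n$ solves (3.3).

Induction gives $\operatorname{Im}(\bar f_nf_{n-1})=1$ for all $r\ge0$. Thus $f_n$ has no zero, and the denominators are positive, on $[0,\infty)$. The recurrence also shows that $f_n$ is rational and tends to $(-i)^n$ as $r\to\infty$. The assertions follow. ∎

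The first two densities are
$$\rho_0=\frac J{r+J},\qquad\rho_1=\frac{J\big(1+(r+J)^2\big)}{(r+J)^3+J}.$$
As solutions of $\mathrm P_{\rm V}$ with $\delta=0$, these belong to the known algebraic class [15]; see [16] for related multivortex constructions. The contribution of Theorem 4.2 is that they give real capillary flows, free of poles and vacuum, for every nonzero flux and every $n$. The function $R$ in (4.1) is concave, as it is for the focusing NLS equation.

## 5 Reciprocal transformations and the mass coordinate

The Bernoulli integral is not the only second-order equation for a plane wave. Let $\ell=a+bρ$ be positive, with $a,b$ constant, and introduce
$$d\zeta=\ell\,d\xi.$$
For $b\ne0$ this is not a point transformation. The choice $\ell=1+\chi\rho$ corresponds to the reciprocal transformations of [1, 2], while $\ell=\rho$ gives the mass coordinate.

Put $\mathcal L=L-J^2/(2\rho)$, $E=(\mathcal L_p)'-\mathcal L_\rho$ and $M=p\mathcal L_p-\mathcal L$. Then $M'=pE$, and (3.2) gives $E'=g$. Hence $(\ell E-bM)'=g\ell$, that is,
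$$\ell E-bM=g\zeta+\mathrm{const}.\tag{5.1}$$
This is a second-order equation for $\rho(\zeta)$.

**Theorem 5.1.** *Equation (5.1) is Painlevé equivalent if and only if the law is of Korteweg type and one of the following holds, where $\lambda\ne0$ and $\ell_1$ is an affine function of $\rho$ linearly independent of $\ell$:*
$$\begin{aligned}\mathrm P_{\rm I}:&\quad\kappa=\frac{\mathcal C}{\ell^5},&&R\simeq\frac{J^2}{2\rho}+\lambda\frac{\ell_1^3}{\ell^2}+\mu\frac{\ell_1^2}\ell;\\ \mathrm P_{\rm II}:&\quad\kappa=\frac{\mathcal C}{\ell^4\ell_1},&&R\simeq\frac{J^2}{2\rho}+\lambda\frac{\ell_1^2}\ell+\mu|\ell\ell_1|^{1/2};\\ \mathrm P_{\rm XXXIV}:&\quad\kappa=\frac{\mathcal C}{\ell^4\ell_1},&&R\simeq\frac{J^2}{2\rho}+\lambda\frac{\ell_1^2}\ell+\mu\frac{\ell^2}{\ell_1}.\end{aligned}$$

*Proof.* Choose a Möbius function $\rho^*$ with $d\rho^*/d\rho=\ell^{-2}$. Set $p^*=d\rho^*/d\zeta=p/\ell^3$ and $\mathcal L^*(\rho^*,p^*)=\mathcal L/\ell$. Then
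$$\mathcal L^*_{p^*}=\ell^2\mathcal L_p,\qquad\mathcal L^*_{\rho^*}=\ell\mathcal L_\rho+3bp\mathcal L_p-b\mathcal L,$$
so that
$$\frac d{d\zeta}\mathcal L^*_{p^*}-\mathcal L^*_{\rho^*}=\ell E-bM.$$
Thus (5.1) is (3.2) for the law $\mathcal L^*$ with zero flux. Theorem 3.2 applies, since at zero flux its proof does not use the sign of the density. The relations $\kappa^*=\ell^5\kappa$, $R^*=(R-J^2/(2\rho))/\ell$ and $\rho^*-\rho_0=\ell_1/\ell$ give the list. ∎

**Theorem 5.2.** *A law admits Painlevé equivalent reductions (5.1) for two different values of $J^2$, with $\ell$ allowed to depend on $J$, if and only if it is one of the following Korteweg laws:*
$$\begin{aligned}\text{(A)}&\quad\kappa=\frac{\mathcal C}{\rho(1+\chi\rho)^4},&&R\simeq\frac{\lambda\rho^2}{1+\chi\rho}+\frac\mu\rho,\quad\lambda\ne0,&&\mathrm P_{\rm XXXIV};\\ \text{(B)}&\quad\kappa=\frac{\mathcal C}{\rho^4(1+\chi\rho)},&&R\simeq\frac\lambda\rho+\frac{\mu\rho^2}{1+\chi\rho},&&\mathrm P_{\rm XXXIV};\\ \text{(C)}&\quad\kappa=\frac{\mathcal C}{\rho^4(1+\chi\rho)},&&R\simeq\frac\lambda\rho+\mu|\rho(1+\chi\rho)|^{1/2},&&\mathrm P_{\rm II};\\ \text{(D)}&\quad\kappa=\frac{\mathcal C}{\rho^5},&&R\simeq\frac\lambda\rho+\frac\mu{\rho^2},\quad\mu\ne0,&&\mathrm P_{\rm I}.\end{aligned}$$
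*The reduction then holds for every $J$, except when $J^2=2\lambda$ in (B) and (C).*

*Proof.* Regard $1/\kappa$ as a binary quintic. Its multiple factor determines $\ell$ up to scale, and its simple factor, if there is one, determines $\ell_1$. Subtract the expressions for $R$ at the two fluxes. The pole at $\rho=0$ can be matched in only two ways.

The first is that $\ell_1$ is proportional to $\rho$ and the law is of the third type in Theorem 5.1. Then $\ell$ is proportional to $1+\chi\rho$, which gives (A). The second is that $\ell$ is proportional to $\rho$. Then $\ell_1$ is proportional to $1+\chi\rho$, which gives (B), (C) or (D).

Conversely, $(1+\chi\rho)^2/\rho\simeq1/\rho$, so in each of these laws a change of flux alters only one coefficient in Theorem 5.1. In (B) and (C) that coefficient is $\lambda-\frac12J^2$, and it must be nonzero. ∎

Family (A) consists of (1.1) and its reciprocal images found in [1]. Family (D) is the Boussinesq equation in Lagrangian variables (cf. [2]), whose $\mathrm P_{\rm I}$ reduction is classical [17]. Families (B) and (C) appear to be new. The transformations of [1, 2] cannot produce them from (A) or (D), because those transformations preserve the order of the pole of $\kappa$ at $\rho=0$.

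For example, (B) with $\chi=\lambda=0$ has $\kappa=\mathcal C\rho^{-4}$ and the polytropic pressure $\rho R'-R=\mu\rho^2$. By (5.1), the specific volume $\tau=1/\rho$ satisfies
$$\tau_{\zeta\zeta}=\frac{\tau_\zeta^2}{2\tau}-\frac1{\mathcal C}\Big(J^2\tau^2+g\zeta\tau+\frac\mu\tau\Big).$$
For $J\ne0$ this scales to (1.2) with
$$\big(\alpha+\tfrac12\big)^2=\frac{\mu J^4}{2\mathcal Cg^2}.$$
When $\mu>0$, suitable fluxes make $\alpha$ an integer or half-integer. The Yablonskii–Vorob'ev and Airy solutions used in [1] then give flows wherever $\tau>0$. For (1.1) with a purely quadratic pressure, by contrast, every nonzero flux makes $(\alpha+\frac12)^2$ negative, so those solutions are unavailable.

## 6 Model laws and Painlevé structure: conclusion

For accelerating plane waves and steady radial flows, the capillarity laws that lead to a Painlevé equation have been determined completely. The free energy must be quadratic in the density gradient. Plane waves give $\mathrm P_{\rm I}$, $\mathrm P_{\rm II}$ and $\mathrm P_{\rm XXXIV}$, cylindrical flows add $\mathrm P_{\rm III}$, $\mathrm P_{\rm IV}$ and $\mathrm P_{\rm V}$, and spherical flows give none in any dimension. If the reduction is to survive changes in the flow constants, only the four plane families of Theorem 5.2 and the two cylindrical families of Theorem 3.4 remain.

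The classification concerns point transformations, together with the reciprocal changes of Section 5. It does not address the higher-order reductions that arise from scaling symmetries of special laws, or the stability of the flows in Section 4.

## References

1. C. Rogers and P.A. Clarkson, Ermakov–Painlevé II symmetry reduction of a Korteweg capillarity system, *SIGMA* **13** (2017), 018, arXiv:1701.03238.
2. C. Rogers and W.K. Schief, The classical Korteweg capillarity system: geometry and invariant transformations, *J. Phys. A* **47** (2014), 345201.
3. C. Rogers and P.A. Clarkson, Ermakov–Painlevé II reduction in cold plasma physics. Application of a Bäcklund transformation, *J. Nonlinear Math. Phys.* **25** (2018), 247–261.
4. C. Rogers and P. Amster, An extended modified Kadomtsev–Petviashvili equation: Ermakov–Painlevé II symmetry reduction with moving boundary application, arXiv:2603.16520.
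5. C. Rogers and S. Carillo, An extended 2+1-dimensional Gardner equation: on moving boundary problems solvable via Ermakov–Painlevé II symmetry reduction, arXiv:2608.28559.
6. L. Gagnon and P. Winternitz, Exact solutions of the cubic and quintic nonlinear Schrödinger equation for a cylindrical geometry, *Phys. Rev. A* **39** (1989), 296–306.
7. I.V. Barashenkov and D.E. Pelinovsky, Exact vortex solutions of the complex sine-Gordon theory on the plane, *Phys. Lett. B* **436** (1998), 117–124, arXiv:hep-th/9807045.
8. M.V. Babich and L.A. Bordag, Projective differential geometrical structure of the Painlevé equations, *J. Differential Equations* **157** (1999), 452–485.
9. J. Hietarinta and V. Dryuma, Is my ODE a Painlevé equation in disguise?, arXiv:nlin/0105016.
10. V.V. Kartak, "Painlevé 34" equation: equivalence test, arXiv:1302.2419.
11. K. Takasaki, Painlevé–Calogero correspondence revisited, *J. Math. Phys.* **42** (2001), 1443–1473, arXiv:math/0004118.
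12. R. Liouville, Sur les invariants de certaines équations différentielles et sur leurs applications, *J. École Polytechnique* **59** (1889), 7–76.
13. V.V. Dmitrieva and R.A. Sharipov, On the point transformations for the second order differential equations. I, arXiv:solv-int/9703003.
14. L.K. Antanovskii, Microscale theory of surface tension, *Phys. Rev. E* **54** (1996), 6285–6290.
15. P.A. Clarkson, Classical solutions of the degenerate fifth Painlevé equation, arXiv:2301.01727.
16. P. Bracken, P.P. Goldstein and A.M. Grundland, Multivortex solutions of the Weierstrass representation, arXiv:nlin/0111058.
17. P.A. Clarkson and M.D. Kruskal, New similarity reductions of the Boussinesq equation, *J. Math. Phys.* **30** (1989), 2201–2213.
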